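\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,bbm,enumerate}
\newcommand{\kk}{\mathbbm k}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\df}{def}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universal skew fields of fractions]{Universal skew fields of fractions and local indicability}
\author{Claude}
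\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lie algebra over an arbitrary field in which no nonzero finitely generated ideal is perfect, for instance a residually solvable one. It is shown that $R\otimes U(L)$ has a universal skew field of fractions whenever the algebra $R$ has one. This extends the theorem of Klep, Vinnikov and Vol\v ci\v c on tensor products of free algebras in characteristic $0$. The natural necessary condition, local indicability, is shown not to be sufficient, either for Lie algebras or for groups. In particular, there is a finitely presented locally indicable group whose group algebra, over every field, has a Hughes-free skew field of fractions but no universal one. This disproves a conjecture of Jaikin-Zapirain.
\end{abstract}

\maketitle

\section{Introduction}

A noncommutative domain may have many skew fields of fractions, or none. Cohn singled out the \emph{universal} one, which specializes to every skew field generated by an image of the ring \cite[Section 7.2]{Co4}. Firs and Sylvester domains have a universal skew field of fractions. Beyond them existence is a delicate matter, and tensor products of free algebras have served as a test case. Cohn \cite{Co3} treated two factors. Klep, Vinnikov and Vol\v ci\v c \cite[Theorem 1.1]{KVV} used matrix evaluations to treat any finite number of factors in characteristic $0$, and deduced the same result for group algebras of direct products of free groups.

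Later progress has mostly concerned groups. A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Jaikin-Zapirain \cite{JZ} proved that group algebras of residually (amenable and locally indicable) groups have universal skew fields of fractions. He also showed that local indicability is necessary over $\mathbb Q$ \cite[Proposition 4.1]{JZ}. He conjectured a strong converse \cite[Conjecture 1]{JZ}: for every locally indicable group, the Hughes-free skew field of fractions exists and is universal. Existence is known for group algebras in characteristic $0$ \cite{JL}, and the whole conjecture is known for $3$-manifold groups \cite{SP}. See \cite{FGS} for recent work on existence.

A tensor product of free algebras is the enveloping algebra of a direct sum of free Lie algebras, and this is the point of view taken here. A Lie algebra $I$ is \emph{perfect} if $I=[I,I]$. An ideal is called finitely generated if it is finitely generated as an ideal. Our first result is as follows.

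\begin{thm}\label{t:one}
Let $\kk$ be any field and let $L$ be a Lie algebra over $\kk$ in which no nonzero finitely generated ideal is perfect. If a $\kk$-algebra $R$ has a universal skew field of fractions, then so does $R\otimes_\kk U(L)$.
\end{thm}

Compared with \cite{KVV}, there is no restriction on the characteristic, one tensor factor may be any algebra with a universal skew field of fractions, and the commutation relations may be replaced by arbitrary homogeneous Lie relations. All residually solvable Lie algebras are covered as well.

Call a Lie algebra \emph{locally indicable} if no nonzero finitely generated subalgebra is perfect. One would like to replace ``ideal'' by ``subalgebra'' in Theorem \ref{t:one}. This would give an exact criterion, the Lie counterpart of Jaikin-Zapirain's conjecture. Our second result shows that both statements are false.

\begin{thm}\label{t:two}
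Let $\kk$ be any field.
\begin{enumerate}[\rm(a)]
\item If $U(L)$ has a universal skew field of fractions, then $L$ is locally indicable.
\item There is a finitely presented locally indicable group $\Gamma$, independent of $\kk$, such that $\kk[\Gamma]$ has a Hughes-free skew field of fractions but no universal skew field of fractions.
\item There is a finitely presented locally indicable Lie algebra $L$ over $\kk$ such that $U(L)$ has no universal skew field of fractions.
\end{enumerate}
\end{thm}

The skew field in Theorem \ref{t:one} is the one given by Cohn's embedding theorem for filtered rings \cite{Co1,Li}; what is new is its universality. A Lie algebra as in the theorem may have few finite-dimensional representations, so we do not use matrix evaluations. Instead we attach to a matrix over an enveloping algebra a sequence of integers, its defects, which measure the cancellation of leading terms. Each defect depends on only a finite-dimensional piece of $L$, and does not decrease when an abelian ideal is factored out. These two facts bound the defects uniformly, which forces invertibility.

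Section \ref{sec2} collects background and proves Theorem \ref{t:two}(a). Defects are studied in Section \ref{sec3}, and Theorem \ref{t:one} is proved in Section \ref{sec4}. Section \ref{sec5} contains the two counterexamples and can be read directly after Section \ref{sec2}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and terminology}

Algebras, Lie algebras and tensor products are taken over a fixed field $\kk$. Skew fields are assumed to be $\kk$-algebras. This loses nothing, since the skew field generated by an image of a $\kk$-algebra is a $\kk$-algebra. Vectors are rows. For an enveloping algebra or a group algebra, $\varepsilon$ denotes the augmentation and $\fm$ its kernel.

A {\bf skew field of fractions} of $R$ is a skew field $\cU\supseteq R$ generated by $R$. By \cite[Theorem 7.2.7]{Co4}, it is {\bf universal} if and only if every square matrix over $R$ with an invertible image over some skew field is invertible over $\cU$. Passing to square submatrices, one then has $\rk_\cU M\ge\rk\varphi(M)$ for every matrix $M$ over $R$ and every homomorphism $\varphi$ from $R$ to a skew field.

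All our negative results come from the following form of Nakayama's lemma.

\begin{lem}\label{l:nak}
Let $R$ be an enveloping algebra or a group algebra with a universal skew field of fractions $\cU$. If $M\subseteq\cU$ is a finitely generated right $R$-module with $M=M\fm$, then $M=0$.
\end{lem}

\begin{proof}
A row $v$ of generators of $M$ satisfies $v=vC$ for a square matrix $C$ over $\fm$. Since $\varepsilon(I-C)=I$, the matrix $I-C$ is invertible over $\cU$. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}(a)]
If $H\subseteq L$ is a finitely generated perfect subalgebra, apply Lemma \ref{l:nak} to $M=H\,U(L)$.
\end{proof}

\subsection{Cohn's skew field}

Let $E$ be a skew field, $L$ a Lie algebra and $\Lambda=E\otimes U(L)$. Let $\Lambda_d$ be the $E$-span of the products of at most $d$ elements of $L$, with $\Lambda_d=0$ for $d<0$. Write $\deg$ for the resulting degree function. The degree of a vector is the largest degree of its entries. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\gr\Lambda=E\otimes S(L)$ is a polynomial ring over $E$ in central variables. It is a directed union of Noetherian domains, hence an Ore domain. Cohn's embedding theorem for filtered rings (\cite{Co1}; see also \cite{Li} and \cite[Section 2.6]{Co2}) therefore gives the following.

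\begin{thm}[Cohn]\label{t:cohn}
The ring $\Lambda$ has a skew field of fractions $E(L)$ to which $-\deg$ extends as a valuation, and in which the elements $s^{-1}u$ with $s,u\in\Lambda$, $s\ne0$, are dense.
\end{thm}

\begin{rem}\label{r:common}
Finitely many elements can be approximated with a common denominator. Indeed, if $s_1$ serves for $f_1,\dots,f_{i-1}$, approximate $s_1f_i$ closely enough by $s_2^{-1}u$ and use $s_2s_1$.
\end{rem}

\section{Defects of a matrix}\label{sec3}

In this section we fix integers $n,m\ge1$ and $\ell\ge0$. We consider $n\times n$ matrices $A$ over rings $\Lambda=E\otimes U(L)$ whose entries have degree at most $\ell$.

\begin{defn}
For $j\ge1$ let $Z_j(A)$ be the graded left submodule of $(\gr\Lambda)^n$ whose component of degree $d$ is
\begin{equation}\label{e:Z}
\{v+\Lambda_{d-1}^n\colon v\in\Lambda_d^n,\ vA\in\Lambda_{d+\ell-j}^n\}.
\end{equation}
Let $z_j(A)$ be its rank over the Ore domain $\gr\Lambda$. The {\bf $m$-th defect} of $A$ is
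$$\df_m(A)=z_1(A)+\dots+z_m(A).$$
\end{defn}

The same $\ell$ is used for $A$ and all its homomorphic images, even if their degrees drop.

\begin{lem}\label{l:basic}\mbox{}
\begin{enumerate}[\rm(1)]
\item If $\df_m(A)<m$, then $A$ is invertible over $E(L)$.
\item If $L=0$ and $A$ is invertible over $E$, then $\df_m(A)\le n\ell$.
\item If $\theta\colon E\otimes U(L)\to E'\otimes U(L')$ is a ring homomorphism with $\deg\theta(u)=\deg u$ for all $u$, then $\df_m(A)\le\df_m(\theta(A))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $fA=0$ with $0\neq f\in E(L)^n$. By Remark \ref{r:common} there are $0\ne s\in\Lambda$ and $v\in\Lambda^n$ with $\deg(v-sf)\le\deg(sf)-m$. Then $\deg v=\deg(sf)$, and $vA=(v-sf)A$ has degree at most $\deg v+\ell-m$. So $z_j(A)\ge1$ for all $j\le m$.

(2) Only $d=0$ contributes to \eqref{e:Z}, and $z_j(A)=0$ for $j>\ell$.

(3) The map $\gr\theta$ sends $Z_j(A)$ into $Z_j(\theta(A))$. It is injective, so it extends to the Ore skew fields and preserves the linear independence of rows.
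\end{proof}

\subsection{A counting formula}

We next compute the defect from finite matrices over $E$. The argument is a F\o lner-type dimension count, in the spirit of the extension of rank functions to skew Laurent polynomial rings (see \cite{JL}). Although $U(L)$ may be a free algebra, a suitable order of the variables confines the top $m$ layers of a product to finitely many of them.

Write $A=\sum_k A_k\otimes u_k$, where $A_k\in\Mat_n(E)$ and each $u_k$ is a product of at most $\ell$ elements of $L$. Choose finite-dimensional subspaces
\begin{equation}\label{e:flag}
V_0\subseteq V_1\subseteq\dots\subseteq V_m\subseteq L,\qquad [V_i,V_i]\subseteq V_{i+1}\quad(i<m),
\end{equation}
such that $V_0$ contains all the factors of the $u_k$. Let $x_1<\dots<x_r$ be a basis of $V_m$ in which each $V_i$ is spanned by an initial segment. Extend it by larger elements to an ordered basis of $L$. We write PBW monomials with their largest factors on the left.

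A PBW monomial is {\bf inner} if it involves only $x_1,\dots,x_r$, and {\bf outer} if it involves none of them. Every PBW monomial is uniquely an outer monomial times an inner one. Let $W$ be the $E$-span of the inner monomials and put $W_d=W\cap\Lambda_d$.

\begin{lem}\label{l:inner}
If $u$ is an inner monomial of degree $d$ and $y_1,\dots,y_b\in V_i$, then
$$uy_1\cdots y_b\equiv u'\pmod{\Lambda_{d+b-(m-i)}}$$
for a $\kk$-linear combination $u'$ of inner monomials. One can compute $u'$ using only linear algebra in $V_m$ and brackets of elements of $V_{m-1}$.
\end{lem}

\begin{proof}
We use downward induction on $i$. For $i=m$ take $u'=0$. For $i<m$ write $u=u_1u_2$, where $u_2$ collects the factors lying in $V_i$, and let $e=\deg u_2+b$. Reordering expresses $u_2y_1\cdots y_b$ as a combination of PBW monomials in the basis of $V_i$ and of products of $e-1$ elements of $V_{i+1}$. Multiply on the left by $u_1$. The terms of the first kind become inner monomials. The induction hypothesis applies to those of the second kind, with an error of degree at most
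$$\deg u_1+(e-1)-(m-i-1)=d+b-(m-i).\qedhere$$
\end{proof}

Taking $i=0$ gives
\begin{equation}\label{e:WA}
W_d^n\,A\subseteq W_{d+\ell}^n+\Lambda_{d+\ell-m}^n.
\end{equation}
Thus right multiplication by $A$ induces maps of finite-dimensional left $E$-spaces
$$T_d\colon (W_d/W_{d-m})^n\to(W_{d+\ell}/W_{d+\ell-m})^n.$$

\begin{prop}\label{p:count}
$\displaystyle \df_m(A)=\lim_{c\to\infty}\binom{c+r}{r}^{-1}\sum_{d=0}^c\dim_E\ker T_d.$
\end{prop}

\begin{proof}
For $j\le m$ define $Z_j'\subseteq E[x_1,\dots,x_r]^n$ as in \eqref{e:Z}, but allowing only $v\in W_d^n$. Any $v\in\Lambda_d^n$ is uniquely a sum $\sum_w wv_w$ over outer monomials $w$, with $v_w\in W^n_{d-\deg w}$. By \eqref{e:WA} and the PBW theorem,
$$vA\in\Lambda^n_{d+\ell-j}\iff v_wA\in\Lambda^n_{d-\deg w+\ell-j}\ \text{ for all }w.$$
Hence $Z_j(A)=\bigoplus_w wZ_j'$. It follows that $Z_j'=Z_j(A)\cap E[x_1,\dots,x_r]^n$ is a graded $E[x_1,\dots,x_r]$-module of rank $z_j(A)$.

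This module contains a graded free module of rank $z_j(A)$, and a suitable projection onto $z_j(A)$ coordinates is injective on it. So its part of degree at most $c$ has dimension $(z_j(A)+o(1))\binom{c+r}{r}$.

Finally, filter $\ker T_d$ by degree. For $0\le i<m$, the quotient in degree $d-i$ is the component of degree $d-i$ of $Z'_{m-i}$. Summing over $i$ and $d$ gives the formula.
\end{proof}

For an ideal $I$ of $L$, let $A_I$ be the image of $A$ over $E\otimes U(L/I)$.

\begin{cor}\label{c:local}\mbox{}
\begin{enumerate}[\rm(1)]
\item The number $\df_m(A)$ does not change when $L$ is embedded in a larger Lie algebra.
\item There is a finite-dimensional subspace $V\subseteq L$ such that $\df_m(A_I)$ depends only on $I\cap V$.
\item Let $\varphi\colon R\to E$ and $\psi\colon R\to D$ be algebra homomorphisms to skew fields with $\rk\varphi(M)\le\rk\psi(M)$ for every matrix $M$ over $R$. Then
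$$\df_m\big((\psi\otimes\mathrm{id})(B)\big)\le\df_m\big((\varphi\otimes\mathrm{id})(B)\big)$$
for every $n\times n$ matrix $B$ over $R\otimes U(L)$ of degree at most $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The maps $T_d$ do not change.

(2) Take $V=V_m$ and compute $\df_m(A_I)$ using the image of \eqref{e:flag} in $L/I$. The space $V/(I\cap V)$, its flag, and the brackets of elements in the image of $V_{m-1}$ are determined by $I\cap V$. By Lemma \ref{l:inner}, so are the maps $T_d$.

(3) In the monomial bases, the two maps $T_d$ are given by the images of one matrix over $R$. The image under $\psi$ has a kernel of no larger dimension.
\end{proof}

\section{The universal property}\label{sec4}

\subsection{Descent through ideals}

We keep the notation of Section \ref{sec3}. The next proof uses the classical embedding of an abelian extension into a split one.

\begin{lem}\label{l:abelian}
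For every ideal $I$ of $L$ we have $\df_m(A_{[I,I]})\le\df_m(A_I)$.
\end{lem}

\begin{proof}
We may assume $[I,I]=0$. Put $Q=L/I$ and embed the $U(Q)$-module $I$ in an injective module $\widehat I$. Since $H^2(Q,\widehat I)=0$, there is an embedding of Lie algebras
$$L\to\widehat L=\widehat I\rtimes Q,\qquad x\mapsto\eta(x)+\bar x,$$
where $\bar x=x+I$ and $\eta\colon L\to\widehat I$ is a $1$-cocycle extending the inclusion of $I$. Let $t$ be a central indeterminate. As $t\eta$ is again a cocycle, there is an $E$-linear ring homomorphism
$$\theta\colon E\otimes U(L)\to E[t]\otimes U(\widehat L),\qquad \theta(x)=t\eta(x)+\bar x\quad(x\in L).$$

The image of a basis of $L$ is linearly independent in $\kk(t)\otimes\widehat L$. So $\theta$ preserves degrees as a map into $E(t)\otimes U(\widehat L)$. By Lemma \ref{l:basic}(3), $\df_m(A)$ is at most the defect of $\theta(A)$ with coefficients in $E(t)$. Setting $t=0$ does not increase the rank of a matrix over $E[t]$, and it turns $\theta(A)$ into $A_I$, viewed over $E\otimes U(\widehat L)$. Parts (3) and (1) of Corollary \ref{c:local} finish the proof.
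\end{proof}

\begin{prop}\label{p:bound}
Suppose that no nonzero finitely generated ideal of $L$ is perfect. If $(\mathrm{id}\otimes\varepsilon)(A)$ is invertible over $E$, then $\df_m(A)\le n\ell$.
\end{prop}

\begin{proof}
Call an ideal $I$ \emph{good} if $\df_m(A_I)\le n\ell$. The ideal $L$ is good by Lemma \ref{l:basic}(2). Take $V$ as in Corollary \ref{c:local}(2), and choose a good ideal $I$ with $\dim(I\cap V)$ minimal. The ideal generated by $I\cap V$ has the same intersection with $V$, so we may assume that it equals $I$.

By Lemma \ref{l:abelian}, the ideal $[I,I]$ is good. By minimality it contains $I\cap V$, so $I=[I,I]$. Since $I$ is finitely generated, $I=0$.
\end{proof}

\subsection{Main theorem}

The following is a precise form of Theorem \ref{t:one}. We reduce an arbitrary homomorphism to the augmentation by the standard device of twisting with the comultiplication; compare the shift of variables in \cite[Proposition 4.5]{KVV}.

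\begin{thm}\label{t:univ}
Suppose that no nonzero finitely generated ideal of $L$ is perfect, and that $R$ has a universal skew field of fractions $D$. Then $D(L)$ is the universal skew field of fractions of $R\otimes U(L)$.
\end{thm}

\begin{proof}
Clearly $R\otimes U(L)$ embeds in $D(L)$ and generates it. Let $B$ be an $n\times n$ matrix over $R\otimes U(L)$ of degree at most $\ell$. Suppose that $\varphi(B)$ is invertible for a homomorphism $\varphi$ to a skew field $E$. Put $m=n\ell+1$.

Let $E_0\subseteq E$ be the skew field generated by $\varphi(R)$, and let $B_0$ be the image of $B$ over $E_0\otimes U(L)$. Since $E_0$ commutes with $\varphi(L)$, there is a ring homomorphism
$$\theta\colon E_0\otimes U(L)\to E\otimes U(L),\qquad e\otimes1\mapsto e\otimes1,\quad 1\otimes x\mapsto\varphi(x)\otimes1+1\otimes x\quad(x\in L).$$
It preserves degrees, and $(\mathrm{id}\otimes\varepsilon)(\theta(B_0))=\varphi(B)$.

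View $B$ over $D\otimes U(L)$. Corollary \ref{c:local}(3) applies because $D$ is universal. Together with Lemma \ref{l:basic}(3) and Proposition \ref{p:bound}, it gives
$$\df_m(B)\le\df_m(B_0)\le\df_m(\theta(B_0))\le n\ell<m.$$
By Lemma \ref{l:basic}(1), $B$ is invertible over $D(L)$.
\end{proof}

\begin{cor}\label{c:examples}
If $R$ has a universal skew field of fractions, then so does $R\otimes\mathcal A$ in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $\mathcal A=U(L)$, and every finitely generated subalgebra of $L$ is residually solvable;
\item $\mathcal A$ is the quotient of a free algebra by an ideal generated by homogeneous Lie polynomials.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose that a finite set $S$ generates a perfect ideal $I$. The inclusion $S\subseteq[I,I]$ involves finitely many elements of $L$. So $S$ generates a perfect ideal in some finitely generated subalgebra. That ideal vanishes in every solvable quotient, hence is zero, and so $I=0$.

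(2) Here $\mathcal A=U(L)$ with $L$ positively graded, hence residually nilpotent.
\end{proof}

Part (2) includes all free partially commutative algebras, and in particular the multipartite free algebras and the bi-free algebras of \cite{KVV}. For $R=\kk$, the partially commutative case can also be deduced from \cite{JZ} by passing to right-angled Artin groups. Part (1) and Theorem \ref{t:two}(a) give an exact answer for one class of Lie algebras.

\begin{cor}
Let $L$ be locally finite-dimensional. Then $U(L)$ has a universal skew field of fractions if and only if $L$ is locally solvable.
\end{cor}

\section{Local indicability is not sufficient}\label{sec5}

The proof of Theorem \ref{t:two}(a) applied Lemma \ref{l:nak} to a right ideal. In both examples below we apply it to a module generated by fractions with different denominators.

\subsection{A group}

We begin with a way of turning given elements into commutators, in the tradition of the embedding theorems of B.~H. and H.~Neumann \cite{NN}. In groups we write $[f,p]=fpf^{-1}p^{-1}$ and ${}^gx=gxg^{-1}$.

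\begin{lem}\label{l:star}
Let $B$ be a group, let $b_{ij}\in B$ for $1\le i,j\le q$, and put
$$B^*=\langle B,\ p_1,\dots,p_q,\ f_1,\dots,f_q\mid [f_j,p_i]=b_{ij}\text{ for all }i,j\rangle.$$
Then $B$ embeds in $B^*$, and $B^*$ has a subnormal series with three factors, of which one is $B$ and the other two are free.
\end{lem}

\begin{proof}
Let $P$ be the free group on the $p_i$, and let $K$ be the kernel of the retraction $B^*\to P$ that kills $B$ and the $f_j$. By the Reidemeister--Schreier method, $K$ is generated by the groups ${}^gB$ and the elements ${}^gf_j$, for $g\in P$, subject to
$${}^{gp_i}f_j=({}^gb_{ij})^{-1}\;{}^gf_j.$$
For fixed $j$ there is exactly one relation for each edge of the Cayley tree of $P$. Working outwards from $1$, these relations just eliminate the ${}^gf_j$ with $g\ne1$. So $K$ is the free product of the copies ${}^gB$ of $B$ and the free group on $f_1,\dots,f_q$. Map $K$ onto $B$ by identifying all the copies and killing the $f_j$. The kernel is free by the Kurosh subgroup theorem.
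\end{proof}

Let $F$ be the free group on $a,b$ and put $\cS=\{a,a^{-1},b,b^{-1}\}$. For each $t\in\cS$ take a set of twelve new letters
$$X_t=\{p_{t,1},\dots,p_{t,6},\ f_{t,1},\dots,f_{t,6}\}.$$
For each $t$, enumerate the $36$ letters of $\bigcup_{s\ne t^{-1}}X_s$ as $x_{t,ij}$ with $1\le i,j\le6$. Define
\begin{equation}\label{e:Gamma}
\Gamma=\big\langle a,\ b,\ X_t\ (t\in\cS)\ \big|\ t\,x_{t,ij}\,t^{-1}=[f_{t,j},p_{t,i}]\quad(t\in\cS,\ 1\le i,j\le 6)\big\rangle.
\end{equation}
This presentation has $50$ generators and $144$ relations. Its pattern is that of the usual paradoxical decomposition of $F$.

\begin{prop}\label{p:Gamma}
Let $N$ be the kernel of the retraction $\Gamma\to F$ that kills every $X_t$. Then $N$ is a directed union of groups having finite subnormal series with free factors. The $48$ letters in $\bigcup_tX_t$ freely generate a subgroup of $N$.
\end{prop}

\begin{proof}
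The group $N$ has generators ${}^gx$, for $g\in F$ and $x\in\bigcup_tX_t$, and relations
\begin{equation}\label{e:Nrel}
{}^{gt}x_{t,ij}=[{}^gf_{t,j},{}^gp_{t,i}].
\end{equation}
To the directed edge $e=(g,gt)$ of the Cayley tree of $F$ attach the twelve generators $X_e={}^gX_t$ and the set $R_e$ of the $36$ relations \eqref{e:Nrel}. Thus $R_{(u,v)}$ expresses each generator of the three edges $(v,w)$, $w\ne u$, as a commutator of two generators of $(u,v)$.

For a finite subtree $T\ni1$, let $N_T$ have generators $X_e$ for the edges $e$ starting in $T$, and relations $R_e$ for the edges $e$ with both ends in $T$. Then $N=\varinjlim N_T$, and $N_{\{1\}}$ is free on the $48$ letters.

Suppose that $T'$ is obtained from $T$ by adding a vertex $v$ adjacent to $u\in T$. The new generators are those of the four edges starting at $v$. The new relations are $R_{(u,v)}$ and $R_{(v,u)}$. The relations $R_{(u,v)}$ just eliminate the generators of the edges $(v,w)$ with $w\ne u$. There remain the twelve generators $X_{(v,u)}$ and the relations $R_{(v,u)}$, which equate their $36$ commutators with elements of $N_T$. Hence $N_{T'}=(N_T)^*$ as in Lemma \ref{l:star}, with $q=6$. By induction, all the maps $N_T\to N_{T'}$ are injective and each $N_T$ has a series of the required kind.
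\end{proof}

Recall that a skew field of fractions of $\kk[G]$, for $G$ locally indicable, is {\bf Hughes-free} if the following holds. Whenever $H=H_0\rtimes\langle h\rangle$ is a finitely generated subgroup of $G$ with $h\ne1$, the powers of $h$ are linearly independent over the skew field generated by $\kk[H_0]$. The same definition applies to crossed products of $G$ with skew fields, and $G$ is {\bf Hughes-free embeddable} if all of these have a Hughes-free skew field of fractions. Free groups have this property, by the Malcev--Neumann construction. It passes to directed unions by Hughes' uniqueness theorem \cite{Hu1}, and to extensions by \cite{Hu2}; see also \cite[Chapter 6]{Sa}.

\begin{proof}[Proof of Theorem \ref{t:two}(b)]
By Proposition \ref{p:Gamma}, $\Gamma$ is built from free groups by extensions and directed unions. So it is locally indicable and Hughes-free embeddable.

Consider the nonzero right ideals $J_t=\sum_{x\in X_t}(x-1)\kk[\Gamma]$. We have the identities
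$$t(x-1)=(txt^{-1}-1)t,\qquad [f,p]-1=\big((f-1)(p-1)-(p-1)(f-1)\big)f^{-1}p^{-1}.$$
Together with the relations \eqref{e:Gamma}, they give
\begin{equation}\label{e:ping}
tJ_s\subseteq J_t\fm\qquad\text{for all }s,t\in\cS\text{ with }s\ne t^{-1}.
\end{equation}
In any skew field containing $\kk[\Gamma]$, form the nonzero finitely generated right module
$$M=\sum_{t\in\cS}(1-t)^{-1}J_t.$$
Let $s\in\cS$ and $u\in J_s$, and choose $t\in\cS\setminus\{s,s^{-1}\}$. By \eqref{e:ping},
$$u=-(1-t)^{-1}\,tu-(1-t^{-1})^{-1}\,t^{-1}u\in M\fm.$$
Using \eqref{e:ping} once more,
$$(1-s)^{-1}u=u+(1-s)^{-1}\,su\in M\fm.$$
Hence $M=M\fm$. By Lemma \ref{l:nak}, $\kk[\Gamma]$ has no universal skew field of fractions.
\end{proof}

\begin{rem}
The last computation takes place over $\Z$ and needs only the inverses of $1-a$ and $1-b$. These exist in the algebra of operators affiliated with the von Neumann algebra of $\Gamma$. So there is a $48\times48$ matrix over $\Z[\Gamma]$ whose augmentation is the identity and whose kernel on $\ell^2(\Gamma)^{48}$ is nonzero.
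\end{rem}

\subsection{A Lie algebra}

The role of Lemma \ref{l:star} is now played by the following statement.

\begin{lem}\label{l:lie}
Let $Z$ be a set, and let $P$ be the Lie algebra with generators $p_1,\dots,p_q$ and $z\in Z$, and with one relation
$$[p_i,z]=\tau_i(z),\qquad \tau_i(z)\in Z\cup\{p_1,\dots,p_q,0\},$$
for each $i$ and $z$. Let $\fp$ and $\fq$ be the subalgebras generated by the $p_i$ and by $Z$, respectively.
\begin{enumerate}[\rm(1)]
\item Both $\fp$ and $\fq$ are free on these generators, and $P=\fp\oplus\fq$ as a vector space.
\item Suppose that there is a function $h\colon Z\to\{1,2,\dots\}$ with $h(\tau_i(z))<h(z)$ whenever $\tau_i(z)\in Z$. Then $P$ is locally indicable.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\langle Y\rangle$ for the subalgebra generated by $Y$. For a subspace $Y\subseteq P$,
\begin{equation}\label{e:sub}
[\fp,Y]\subseteq\fp+Y\quad\Longrightarrow\quad\fp+\langle Y\rangle\text{ is a subalgebra}.
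\end{equation}
Indeed, the normalizer of the subspace $\fp+\langle Y\rangle$ is a subalgebra that contains $Y$, and hence contains $\langle Y\rangle$.

(1) The reductions $p_iz\mapsto zp_i+\tau_i(z)$ decrease a degree-lexicographic order and have no ambiguities. By the diamond lemma \cite{Be}, $U(P)$ has a basis consisting of the products of a word in $Z$ and a word in the $p_i$. So $\fp$ and $\fq$ are free and $\fp\cap\fq=0$. Applying \eqref{e:sub} to the span of $Z$ gives $P=\fp+\fq$.

(2) Grade $\fq$ by giving $z$ the degree $h(z)$. Induction on the length of a Lie monomial in $Z$, using the Jacobi identity, gives $[\fp,\fq_{\le d}]\subseteq\fp+\fq_{\le d-1}$.

Let $H\ne0$ be a finitely generated subalgebra of $P$. If $H\subseteq\fp$, then $H$ is not perfect, since $\fp$ is residually nilpotent. Otherwise $H'=\langle H+\fp\rangle$ equals $\fp\oplus\fh$, where $\fh=H'\cap\fq\neq0$. With $\fh_{\le d}=\fh\cap\fq_{\le d}$ we have
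\begin{equation}\label{e:lower}
[\fp,\fh_{\le d}]\subseteq\fp+\fh_{\le d-1}.
\end{equation}
By \eqref{e:sub}, $\fp+\langle\fh_{\le d}\rangle$ is a subalgebra. For large $d$ it contains the generators of $H$, and then $\fh=\langle\fh_{\le d}\rangle$.

The top-degree components of the elements of $\fh$ span a graded subalgebra of $\fq$. By the Shirshov--Witt theorem \cite[Chapter 2]{Re} this subalgebra is free. Being positively graded, it is freely generated by any minimal homogeneous generating set. Lift such a set to $Y\subseteq\fh$. Comparison of top-degree components shows that $Y$ freely generates $\fh$, and that $\fh_{\le d}\subseteq\langle Y\cap\fh_{\le d}\rangle$ for every $d$. In particular, the degrees of the elements of $Y$ have a maximum $e$.

Let $\chi\colon\fh\to\kk$ be the homomorphism to the abelian Lie algebra $\kk$ that is $1$ on the elements of $Y$ of degree $e$ and $0$ on the others. It vanishes on $\fh_{\le e-1}$. Extend it linearly to $H'$ by $\chi(\fp)=0$. By the Jacobi identity, the set of $y\in H'$ with $\chi([y,H'])=0$ is a subalgebra. It contains $Y$ by \eqref{e:lower}, and hence contains $\fh$. Since also $\chi([\fp,\fp])=0$, we get $\chi([H',H'])=0$. Now $\chi$ is nonzero on $H'=\langle H+\fp\rangle$ and zero on $\fp$, so it is nonzero on $H$. Thus $H$ is not perfect.
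\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}(c)]
Let $X=\{p_1,\dots,p_4,f_1,\dots,f_4\}$ and fix a bijection
$$\{1,\dots,4\}^2\to\{1,2\}\times X,\qquad(i,j)\mapsto(\nu_{ij},x_{ij}).$$
Let $L$ be generated by $X$ and $\partial_1,\partial_2$, subject to the $40$ relations
\begin{equation}\label{e:L}
[\partial_\mu,p_i]=0,\qquad[\partial_\mu,[p_i,f_j]]=\delta_{\mu,\nu_{ij}}\,x_{ij}\qquad(\mu=1,2;\ 1\le i,j\le4).
\end{equation}

We first show that $L$ is locally indicable. Let $N$ be the ideal generated by $X$, so that $L/N$ is free on $\partial_1,\partial_2$. For a word $w=\mu_1\cdots\mu_k$ in $\{1,2\}$ put $\partial_w=\ad\partial_{\mu_1}\cdots\ad\partial_{\mu_k}$ and $f_{j,w}=\partial_w(f_j)$. Then $N$ has generators $p_i$ and $f_{j,w}$, and relations
\begin{equation}\label{e:NL}
[p_i,f_{j,w\mu}]=\delta_{\mu,\nu_{ij}}\,\partial_w(x_{ij}),
\end{equation}
where $\partial_w(p_l)=0$ for nonempty $w$. Indeed, the Lie algebra so presented carries the two derivations $p_i\mapsto0$, $f_{j,w}\mapsto f_{j,\mu w}$. Its semidirect product with the free Lie algebra on $\partial_1,\partial_2$ has the presentation \eqref{e:L}.

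The relations \eqref{e:NL} prescribe $[p_i,f_{j,w}]$ exactly once for each nonempty $w$. Adjoin all the elements $\ad p_{i_1}\cdots\ad p_{i_k}(f_j)$, $k\ge1$, as further generators. This puts $N$ in the form of Lemma \ref{l:lie}, so $N=\fp\oplus\fq$. In particular, $p_1\ne0$.

Let $\overline N$ be the quotient of $N$ by the additional relations $[p_i,f_j]=0$. It also has the form of Lemma \ref{l:lie}, with $Z=\{f_{j,w}\}$, and part (2) applies with $h(f_{j,w})=|w|+1$. So $\overline N$ is locally indicable. The map $N\to\overline N$ respects the two decompositions and is injective on $\fp$. Its kernel therefore lies in the free Lie algebra $\fq$. Local indicability passes to subalgebras and extensions, so $N$ and then $L$ are locally indicable.

Now put $J=\sum_{x\in X}xU(L)$. In any skew field containing $U(L)$, form the nonzero finitely generated right module $M=\partial_1^{-1}J+\partial_2^{-1}J$. Given $(\nu,x)=(\nu_{ij},x_{ij})$, let $c=[p_i,f_j]\in J\fm$ and $\mu=3-\nu$. By \eqref{e:L},
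$$c=\partial_\mu^{-1}c\,\partial_\mu\in M\fm,\qquad\text{and hence}\qquad\partial_\nu^{-1}x=c-\partial_\nu^{-1}c\,\partial_\nu\in M\fm.$$
So $M=M\fm$. By Lemma \ref{l:nak}, $U(L)$ has no universal skew field of fractions.
\end{proof}

Theorems \ref{t:one} and \ref{t:two} do not give an exact description of the Lie algebras whose enveloping algebras have a universal skew field of fractions. The example \eqref{e:Gamma} does not bear on the existence part of Jaikin-Zapirain's conjecture, and we do not know whether universality can fail for a bi-orderable group.

\end{document}
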